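# Single-pulse matter-wave diffraction determines an optical lattice, and a sharp limit on its inversion asymmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** A condensate at rest can diffract asymmetrically from a pulsed optical lattice that lacks an inversion center. We prove that this test is complete. In any dimension, if a lattice has finitely many Fourier components and nondegenerate global extrema, its single-pulse diffraction populations over any range of depths and durations determine it up to a translation and a constant. In particular, almost every pulse gives an asymmetric pattern unless the lattice is centrosymmetric. For the honeycomb lattice with sublattice offset $\Delta$ we also find the largest possible signal. After a light exposure $\tau\le h/4\Delta$, the first-order population $P$ and its contrast $\mathcal A$ obey $P(1-\sqrt{1-\mathcal A^2})\le1-\cos(\Delta\tau/\hbar)$. In the limit of weak lattice asymmetry, on-off switching attains this whole region, including full contrast with all of the atoms.

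---

Single scattering of x rays measures the moduli of a crystal's Fourier coefficients and loses their phases. One consequence is Friedel's law: the spots at $\pm\mathbf G$ are equally bright whether or not the crystal has an inversion center. Atoms in an optical lattice scatter many times, so the phases reappear in the intensities. Asymmetric Kapitza-Dirac patterns have been seen in a one-dimensional superlattice [1] and in honeycomb lattices [2,3]. Thomas *et al.* [2] obtained a contrast above 50% from an antisymmetric potential of at most 2.3% of the lattice depth, and explained it by perturbation theory and numerics. Later experiments used such diffraction to probe the geometry phase of a three-beam lattice [4] and to tell a honeycomb potential from its negative [5].

Each of these studies treats a family of lattices with a few parameters. They leave open whether a symmetric pattern certifies a symmetric lattice, and whether different lattices can share all their patterns. Electron crystallography faces the same question. It has reconstruction schemes that use many directions of incidence or iterative fitting [6–8], or that vary the beam voltage, the analogue of the lattice depth [9]. We know of no uniqueness theorem for intensities at a single direction of incidence. Here we prove one, for the protocol of Ref. [2]: one square pulse applied to atoms at rest.

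The size of the asymmetry also matters for atom optics. Pulse trains can split a condensate efficiently but symmetrically [10], and numerically designed motion of a lattice can select a direction [11,12]. We determine which first-order contrasts and efficiencies a stationary, nearly symmetric honeycomb lattice can produce with a given amount of light.

We begin with the general setting. We treat noninteracting atoms, set $\hbar=m=1$, and normalize integrals over the unit cell to unit volume. Let $V(\mathbf r)$ be a real periodic potential in $d$ dimensions with finitely many Fourier components, as holds for any periodic lattice formed by finitely many beams. A pulse of depth $\lambda>0$ and duration $\tau>0$ produces

$$
\psi=e^{-i\tau(K+\lambda V)}1,\qquad P_{\mathbf G}(\lambda,\tau)=\Big|\int e^{-i\mathbf G\cdot\mathbf r}\psi\,d\mathbf r\Big|^2, \tag{1}
$$

where $K=-\nabla^2/2$. We call the global minima of $V$ *wells* and its global maxima *summits*. The lattice is *regular* if its Hessian is nonsingular at every well and summit. There may be several of each, related by symmetry or not. By Sard's theorem, almost every choice of coefficients on a spanning set of wave vectors is regular.

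**Result I.** *Let $V$ be regular, and let $\tilde V$ be any potential with the same periods and finitely many Fourier components. Either $\tilde V(\mathbf r)=V(\mathbf r+\mathbf r_0)+\mathrm{const}$ for some $\mathbf r_0$, or there is a $\mathbf G$ such that $\tilde P_{\mathbf G}\ne P_{\mathbf G}$ for almost every $(\lambda,\tau)$.*

Taking $\tilde V(\mathbf r)=V(-\mathbf r)$, for which $\tilde P_{\mathbf G}=P_{-\mathbf G}$, gives a converse to Friedel's law. *A regular lattice either has an inversion center or diffracts asymmetrically for almost every pulse.* The same argument applies to any rotation or reflection of the reciprocal lattice, so the symmetry shared by the patterns is exactly the point group of $V$.

Kinetic energy is essential here. In the Raman-Nath approximation, $\psi=e^{-i\lambda\tau V}$, the potentials $V(\mathbf r)$ and $-V(-\mathbf r)$ always give the same pattern. The regular lattice $V=\cos x+0.1\cos(3x+\varphi)$ obeys $V(x+\pi)=-V(x)$, so its Raman-Nath pattern is symmetric at every pulse area. Yet it has no inversion center when $\sin\varphi\neq0$.

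Our second result concerns the honeycomb lattice of Ref. [2],

$$
V=\beta(v_s+\epsilon v_a),\qquad v_s=2\sum_{i=1}^3\cos\mathbf G_i\!\cdot\mathbf r,\qquad v_a=2\sum_{i=1}^3\sin\mathbf G_i\!\cdot\mathbf r . \tag{2}
$$

Here $\beta,\epsilon>0$, and the $\mathbf G_i$ have equal length and sum to zero. The minima of $v_s$ are the sites A and B, at which $v_a$ takes its extreme values $\pm3\sqrt3$. The sublattice offset is therefore $\Delta=6\sqrt3\,\epsilon\beta$.

We now allow any intensity modulation, $H=K+f(t)V$ with $f\ge0$, and let $\tau=\int f\,dt$ denote the *exposure*. For on-off switching this is the total time that the light is on. Let $P_\pm=\sum_iP_{\pm\mathbf G_i}$ and $P=P_++P_-$. The asymmetry parameter of Ref. [2] is $\mathcal A=(P_+-P_-)/P$.

**Result II.** *For $\Delta\tau\le\pi/2$, every modulation obeys*

$$
P\big(1-\sqrt{1-\mathcal A^2}\big)\le1-\cos\Delta\tau . \tag{3}
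$$

*Conversely, fix $\beta$ and $\theta\in(0,\pi/2]$, and let $P\in(0,1]$ and $\mathcal A\in[-1,1]$ satisfy Eq. (3) with $\Delta\tau=\theta$. There are on-off sequences with $\Delta\tau\le\theta$ whose first-order population and contrast tend to $P$ and $\mathcal A$ as $\epsilon\to0$.*

Thus the best contrast at unit efficiency is $\sin\Delta\tau$, and the best efficiency at unit contrast is $1-\cos\Delta\tau$. At $\Delta\tau=\pi/2$, essentially all atoms can be sent into three of the six first-order peaks.

We now prove Result I. The physical picture is that a short, deep pulse encodes the classical motion near a well together with that near a summit. The first motion oscillates and the second grows exponentially, and this difference separates them. We then recover $V$ one Taylor degree at a time. That strategy is familiar from inverse spectral theory [13,14], where the data are energy levels and further symmetry or nonresonance assumptions are made.

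First, we extend the data to all pulses. The Dyson series expands $P_{\mathbf G}-\tilde P_{\mathbf G}$ as $\sum_jc_j(\tau)\lambda^j$, convergent for all $\lambda$. Only finitely many scattering paths enter at each order, so each $c_j$ is an entire function of $\tau$. Suppose the difference vanishes on a set of positive area. Then, for a set of $\tau$ of positive measure, it has uncountably many zeros in $\lambda$. Every $c_j$ vanishes on that set of $\tau$, and hence identically.

It therefore suffices to show that $\tilde V$ is a translate of $V$, up to a constant, when the patterns agree for all pulses. In that case the two lattices have the same Patterson function,

$$
\chi(\mathbf y)=\sum_{\mathbf G}P_{\mathbf G}e^{i\mathbf G\cdot\mathbf y}=\int\psi^*(\mathbf r)\,\psi(\mathbf r+\mathbf y)\,d\mathbf r . \tag{4}
$$

Second, we show that $\tilde V$ is regular. As $\lambda\to\infty$ at fixed $s=\lambda\tau$, the function $\chi$ tends to $\int e^{is[V(\mathbf r)-V(\mathbf r+\mathbf y)]}d\mathbf r$. This fixes the distribution of $V(\mathbf r)-V(\mathbf r+\mathbf y)$ over the cell, and so its maximum $\mu(\mathbf y)$.

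The largest value of $\mu$ is $w=\max V-\min V$. It is attained exactly on the finite set $\mathcal D$ of vectors leading from a summit to a well. Since $V$ departs quadratically from its extrema,

$$
w-\mu(\mathbf y)\ge c\,\mathrm{dist}(\mathbf y,\mathcal D)^2
$$

for some $c>0$. The lattice $\tilde V$ has the same $\mu$, and hence the same $w$ and $\mathcal D$. Take any well $\tilde{\mathbf r}_a$ and summit $\tilde{\mathbf r}_b$ of $\tilde V$, and put $\mathbf D=\tilde{\mathbf r}_a-\tilde{\mathbf r}_b$. By the definition of $\mu$, both $\tilde V(\tilde{\mathbf r}_a+\boldsymbol\eta)-\min\tilde V$ and $\max\tilde V-\tilde V(\tilde{\mathbf r}_b-\boldsymbol\eta)$ are at least $w-\mu(\mathbf D+\boldsymbol\eta)$. This is at least $c|\boldsymbol\eta|^2$ for small $\boldsymbol\eta$, so the extrema of $\tilde V$ are nondegenerate.

Third, we extract a classical action from $\chi$. Set $\lambda=n^2$ and $\tau=t/n$, so that $i\partial_t\psi=(K/n+nV)\psi$. For small $t$, independent of $n$, classical trajectories that start at rest do not cross. Their action $S(\mathbf r,t)$ is then periodic and analytic, and solves

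$$
\partial_tS+\tfrac12|\nabla S|^2+V=0,\qquad S(\mathbf r,0)=0 .
$$

The function $-S/t$ is analytic and equals $V$ at $t=0$. Define smooth amplitudes by

$$
\big(\partial_t+\nabla S\cdot\nabla+\tfrac12\nabla^2S\big)a_j=\tfrac i2\nabla^2a_{j-1},
$$

with $a_{-1}=0$ and initial values $a_j=\delta_{j0}$. The amplitude $a_0$ stays positive. The function $e^{inS}\sum_{j=0}^dn^{-j}a_j$ solves the Schrödinger equation up to a residual $O(n^{-d-1})$. By unitarity it differs from $\psi$ by $O(n^{-d-1})$ in norm. Hence

$$
\chi(\mathbf y)=\sum_{j=0}^dn^{-j}\!\int b_j\,e^{in\Phi}\,d\mathbf r+O(n^{-d-1}),\qquad \Phi=S(\mathbf r+\mathbf y,t)-S(\mathbf r,t), \tag{5}
$$

with smooth $b_j$ and $b_0>0$.

Fix $\mathbf D\in\mathcal D$, and take $\mathbf y=\mathbf D+\boldsymbol\eta$ with $\boldsymbol\eta$ and $t>0$ small. Then $\Phi/t$ and its first two derivatives are close to those of $V(\mathbf r)-V(\mathbf r+\mathbf D)$. The global maxima of the latter are nondegenerate, and lie at the summits $\mathbf r_b$ for which $\mathbf r_a=\mathbf r_b+\mathbf D$ is a well. So the global maxima of $\Phi$ are also nondegenerate. Their value $M(\boldsymbol\eta,t)$ is the largest of the finitely many local maxima

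$$
m_{ab}(\boldsymbol\eta,t)=\max_{\boldsymbol\xi\ \mathrm{near}\ 0}\big[S(\mathbf r_a+\boldsymbol\xi+\boldsymbol\eta,t)-S(\mathbf r_b+\boldsymbol\xi,t)\big]. \tag{6}
$$

By the implicit function theorem, each $m_{ab}$ extends analytically to a ball around $(\boldsymbol\eta,t)=(0,0)$. The same statements hold for $\tilde V$.

We claim that $M=\tilde M$. Suppose that $M>\tilde M$ at some $(\boldsymbol\eta,t)$. Take a smooth $g$ supported in $(1,2)$ with unit integral, and form

$$
I_N=\frac1N\int g(n/N)\,n^{d/2}e^{-inM}\chi(\mathbf y)\,dn . \tag{7}
$$

The remainder in Eq. (5) contributes nothing as $N\to\infty$. Neither does any region of the cell in which the phase stays below $M$ by a fixed margin, as repeated integration by parts in $n$ shows. Computing $\chi$ from $\tilde V$ thus gives $I_N\to0$.

Computing it from $V$ leaves small neighborhoods of the global maxima of $\Phi$, which we isolate with a smooth cutoff. Stationary phase [15] gives

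$$
I_N\to C\,e^{-i\pi d/4}\sum_{\text{maxima}}\frac{b_0}{|\det\nabla\nabla\Phi|^{1/2}}\neq0 ,
$$

where $C>0$ is a normalization constant. No cancellation is possible, because every maximum carries the same phase. This contradiction, and the one obtained by exchanging the lattices, prove the claim.

At every small $(\boldsymbol\eta,t)$ with $t>0$, some $m_{ab}$ therefore equals some $\tilde m_{a'b'}$. There are finitely many such equalities, so one of them holds on a set of positive measure. By analyticity it holds identically. We fix this choice of $a,b,a',b'$.

An atom at rest at a well or summit $\mathbf r_c$ stays there, so $\nabla S(\mathbf r_c,t)=0$. For small $t>0$ the Hessian of $S$ is negative definite at a well and positive definite at a summit. We can thus define, for small $\mathbf p$,

$$
F_c(\mathbf p,t)=\operatorname*{stat}_{\boldsymbol\xi}\big[S(\mathbf r_c+\boldsymbol\xi,t)-\mathbf p\cdot\boldsymbol\xi\big],
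$$

where "stat" denotes the stationary value near the origin. Taking $\boldsymbol\xi+\boldsymbol\eta$ and $\boldsymbol\xi$ as independent variables in Eq. (6) gives $\operatorname{stat}_{\boldsymbol\eta}[m_{ab}-\mathbf p\cdot\boldsymbol\eta]=F_a-F_b$. The equality $m_{ab}=\tilde m_{a'b'}$ becomes

$$
F_a(\mathbf p,t)-\tilde F_{a'}(\mathbf p,t)=F_b(\mathbf p,t)-\tilde F_{b'}(\mathbf p,t). \tag{8}
$$

The left side involves only wells, and the right side only summits.

Fourth, we separate the two sides. The function $F_c$ is the stationary value of

$$
\int_0^t\big[\tfrac12|\dot{\boldsymbol\xi}|^2-V(\mathbf r_c+\boldsymbol\xi)\big]dt'-\mathbf p\cdot\boldsymbol\xi(t) \tag{9}
$$

over paths with free ends. The stationary path starts at rest and ends with momentum $\mathbf p$. If $\Omega^2$ is the Hessian of $V$ at $\mathbf r_c$, this path is, to first order in $\mathbf p$,

$$
\boldsymbol\xi_1(t')=-\cos(\Omega t')\,(\Omega\sin\Omega t)^{-1}\mathbf p . \tag{10}
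$$

The eigenvalues $\omega_j$ of $\Omega$ are real at a well and imaginary at a summit, and none is zero.

We show by induction on $k\ge2$ that the degree-$k$ Taylor terms of $V$ and $\tilde V$ agree, both at the matched wells and at the matched summits. Assume this for degrees $2,\dots,k-1$. Let $L(t)$ and $R(t)$ be the terms of degree $k$ in $\mathbf p$ on the left and right of Eq. (8), evaluated at a fixed $\mathbf p$.

For $k=2$, the relation $\nabla_{\mathbf p}F_c=-\boldsymbol\xi(t)$ gives

$$
L(t)=\tfrac12\,\mathbf p\cdot\big[\Omega^{-1}\cot\Omega t-\tilde\Omega^{-1}\cot\tilde\Omega t\big]\mathbf p . \tag{11}
$$

For $k\ge3$ the Hessians already agree. Let $u_k$ be the degree-$k$ term of $V(\mathbf r_a+\boldsymbol\xi)-\tilde V(\tilde{\mathbf r}_{a'}+\boldsymbol\xi)$, and interpolate linearly between the two potentials. Since Eq. (9) is stationary in the path, its derivative along the interpolation is minus the integral of the potential difference along the path. To degree $k$ in $\mathbf p$ this gives

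$$
L(t)=-\int_0^tu_k\big(\boldsymbol\xi_1(t')\big)\,dt' . \tag{12}
$$

The same formulas, evaluated at the summits, give $R(t)$.

In the eigenbasis of $\Omega$, Eq. (12) is a linear combination of the functions

$$
\frac{\int_0^t\prod_j\cos^{\alpha_j}(\omega_jt')\,dt'}{\prod_j\sin^{\alpha_j}(\omega_jt)},\qquad \sum_j\alpha_j=k .
$$

Take $\omega_j>0$. Each numerator is a linear function of $t$ plus finitely many exponentials $e^{i\nu t}$, with $|\nu|\le\sum_j\alpha_j\omega_j$. From this form, and from Eq. (11) when $k=2$, we read off three properties:

- $L$ is meromorphic in the complex $t$ plane, with poles only on the real axis.
- $L$ is bounded where $|t|\ge1$ and $|\mathrm{Im}\,t|\ge|\mathrm{Re}\,t|$.
- $L$ approaches a limit exponentially fast as $t\to i\infty$.

The function $R$ has the same properties with the real and imaginary axes exchanged.

Now $L=R$ for small $t>0$, and hence everywhere. The only possible pole is then at $t=0$, and the function is bounded on all of $|t|\ge1$. By Liouville's theorem it is a polynomial in $1/t$. Such a polynomial approaches its limit exponentially fast only if it is constant. So $L$ has no pole at the origin.

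Equations (11) and (12), however, give as $t\to0$

$$
t^{k-1}L(t)\to
\begin{cases}
\tfrac12\,\mathbf p\cdot(\Omega^{-2}-\tilde\Omega^{-2})\,\mathbf p, & k=2,\\[2pt]
(-1)^{k+1}\,u_k(\Omega^{-2}\mathbf p), & k\ge3 .
\end{cases} \tag{13}
$$

These limits must vanish for every $\mathbf p$, so the degree-$k$ terms agree at the wells. The same argument applied to $R$ shows that they agree at the summits. This closes the induction. Both potentials are analytic, so $V(\mathbf r_a+\boldsymbol\xi)-\tilde V(\tilde{\mathbf r}_{a'}+\boldsymbol\xi)$ is constant for all $\boldsymbol\xi$. Result I follows.

We turn to Result II. The inequality is a speed limit of the Mandelstam-Tamm type [16]. Let $q$ be the squared norm of the inversion-odd part of $\psi$, which is initially zero. Only $\epsilon\beta v_a$ couples the even and odd parts, and its norm is $\Delta/2$. Hence $|\dot q|\le f\Delta\sqrt{q(1-q)}$, which integrates to $q\le\sin^2(\Delta\tau/2)$. In terms of the Fourier amplitudes $\psi_{\mathbf G}$, the triangle inequality gives

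$$
2q\ge\sum_i|\psi_{\mathbf G_i}-\psi_{-\mathbf G_i}|^2\ge\big(\sqrt{P_+}-\sqrt{P_-}\big)^2=P\big(1-\sqrt{1-\mathcal A^2}\big).
$$

This proves Eq. (3).

To attain the bound we build a Ramsey interferometer whose arms are the A and B sites. Choose units with $|\mathbf G_i|^2=2$. The eigenvalues of $K$ are then the integers $j^2+jl+l^2=0,1,3,4,\dots$. Free flight has period $2\pi$, which is the temporal Talbot effect [17], so dark intervals realize $e^{-itK}$ for either sign of $t$ at no exposure.

Alternating short pulses with such intervals generates, by the Trotter-Chernoff product formula [18], the evolution

$$
\exp\Big[-i\tau\Big(\kappa K+\int_0^{2\pi}\rho(t)\,e^{itK}Ve^{-itK}dt\Big)\Big] \tag{14}
$$

to any accuracy on a given state, at exposure $\tau$. Here $\kappa$ is any real number and $\rho$ is any probability distribution. With $\rho$ concentrated at $t=0$, on-off switching therefore simulates $K+\lambda(t)(v_s+\epsilon v_a)$ for any piecewise continuous $\lambda(t)\ge0$. The cost is

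$$
\Delta\tau=6\sqrt3\,\epsilon\int\lambda\,dt . \tag{15}
$$

We need two eigenstates of $K+\lambda v_s$. This operator commutes with reflection in the lines $\mathbf G_i\cdot\mathbf r\in2\pi\mathbb Z$, which divide the cell into two triangles centered on A and B. Let $e_\lambda$ and $o_\lambda$ be its lowest states among functions that are, respectively, even and odd under all these reflections.

The state $e_\lambda$ is the overall ground state. The state $o_\lambda$ is the Dirichlet ground state of one triangle, continued antisymmetrically. Each is nondegenerate in its sector, and we take each to be positive in the A triangle. With $|\pm\rangle=3^{-1/2}\sum_i|\pm\mathbf G_i\rangle$, define

$$
|c\rangle=\frac{|+\rangle+|-\rangle}{\sqrt2},\qquad |s\rangle=\frac{|+\rangle-|-\rangle}{\sqrt2}.
$$

At $\lambda=0$ we have $e_0=|0\rangle$. Also $o_0\propto v_a\propto|s\rangle$, because $v_a=-8\prod_i\sin(\mathbf G_i\cdot\mathbf r/2)$ vanishes exactly on the edges of the triangles.

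For large $\lambda$ we use the standard semiclassical theorem for a smooth potential on a compact manifold whose only global minima are two nondegenerate, symmetry-related wells [19,20]. It states that the two lowest levels differ by $O(e^{-c\sqrt\lambda})$ and lie at least $c\sqrt\lambda$ below all others, for some $c>0$. It also states that their eigenspace approaches the span of the two harmonic ground states.

The sum and difference of those harmonic states lie in our even and odd sectors. The doublet therefore consists of $e_\lambda$ and $o_\lambda$, and $\phi_{A,B}=(e_\lambda\pm o_\lambda)/\sqrt2$ concentrate at A and B. The gap within each sector is positive and continuous in $\lambda$, and grows at large $\lambda$. It is thus bounded below uniformly for $\lambda\ge0$.

Set $\Lambda=\epsilon^{-1/5}$. The sequence has four stages.

In the first stage, we ramp $\lambda$ linearly from $0$ to $\Lambda$ in time $T=\Lambda^3$. Both the cost (15) and the change of the state due to $\epsilon v_a$ are $O(\epsilon\Lambda^4)=O(\epsilon^{1/5})$. Without $v_a$, the ramp is adiabatic in either sector, by the usual argument [21].

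Explicitly, let $\phi$ be the real sector ground state, $E$ its energy, and $Q$ the reduced resolvent of $H-E$. Let primes denote derivatives with respect to $u=t/T$. The trial state $e^{-iT\int E\,du}(\phi+iQ\phi'/T)$ solves $i\psi'=TH\psi$ up to a residual of norm $\|(Q\phi')'\|/T$. We have $\phi'=-QH'\phi$, with $\|Q\|=O(1)$ and $\|H'\|,\|Q'\|=O(\Lambda)$. The error is therefore $O(\Lambda^2/T)=O(1/\Lambda)$, and the atoms arrive in $e_\Lambda$.

In the second stage, we hold $\lambda=\Lambda$ for a time $T_h=\vartheta/(3\sqrt3\,\epsilon\Lambda)$, at cost $\Delta\tau=2\vartheta$. Since $T_h=O(\Lambda^4)$ and the doublet splitting is exponentially small, the tunneling phase tends to zero. Localization gives $\|(v_a\mp3\sqrt3)\phi_{A,B}\|\to0$. By Duhamel's formula, $\phi_A$ and $\phi_B$ acquire the phases $e^{\mp i\vartheta}$, up to a common phase and an error that vanishes with $\epsilon$. The state becomes $\cos\vartheta\,e_\Lambda-i\sin\vartheta\,o_\Lambda$.

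In the third stage, we reverse the ramp. This gives $\cos\vartheta\,|0\rangle+e^{i\gamma}\sin\vartheta\,|s\rangle$. A dark interval then sets $\gamma$ to any value we choose.

In the fourth stage, we apply Eq. (14) with $\rho=(1+\cos t)/2\pi$ and $\kappa=-2\beta$, for an exposure $\tau\le\pi/(\sqrt6\,\beta)$. Both the cost and the effect of $\epsilon v_a$ are $O(\epsilon)$. The average over $\rho$ keeps the matrix elements of $v_s$ between states of equal kinetic energy, halves those between energies differing by one, and removes the rest.

Now $v_s|0\rangle=\sqrt6\,|c\rangle$, and within the first order $v_s$ maps $|\pm\rangle$ to $2|\mp\rangle$. No state has kinetic energy two. The generator $H_r$ in Eq. (14) therefore closes on three states:

$$
H_r|0\rangle=\tfrac{\sqrt6}{2}\beta\,|c\rangle,\qquad H_r|c\rangle=\tfrac{\sqrt6}{2}\beta\,|0\rangle,\qquad H_r|s\rangle=-4\beta\,|s\rangle . \tag{16}
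$$

This is a resonant Rabi rotation from $|0\rangle$ to $|c\rangle$ that changes only the phase of $|s\rangle$.

With a suitable $\gamma$, the first-order part of the final state is $z|c\rangle\pm\sin\vartheta\,|s\rangle$. Either sign and any $z\in[0,\cos\vartheta]$ are available. To reach given populations $P_\pm$, we take the sign of $\mathcal A$ and choose

$$
z=\frac{\sqrt{P_+}+\sqrt{P_-}}{\sqrt2},\qquad \sin\vartheta=\frac{|\sqrt{P_+}-\sqrt{P_-}|}{\sqrt2}.
$$

The condition $z\le\cos\vartheta$ is just $P\le1$, and the condition $2\vartheta\le\theta$ is Eq. (3). The first, third and fourth stages have vanishing cost, which we absorb by shortening the hold if needed. This completes the proof of Result II.

These results set limits on the experiment of Ref. [2], where $\Delta$ is at most about $h\times2$ kHz. With $50\,\mu$s of light, no modulation of that lattice can exceed a contrast of about 0.59 at unit efficiency, or an efficiency of about 0.19 at unit contrast. Complete directional transfer requires an exposure of at least $h/4\Delta\approx125\,\mu$s. These bounds hold at any $\epsilon$, whereas we have proved their attainability only as $\epsilon\to0$. The construction minimizes exposure, which governs photon scattering, and does not minimize the dark time or the number of pulses.

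Result I shows that the assay of Ref. [2] needs no model of a regular lattice and no scan of the incident momentum: exact populations fix every Fourier phase, up to the choice of origin. It is a uniqueness theorem, and does not bound the sensitivity of a reconstruction to noise or to interactions. Whether lattices with degenerate wells or summits are also determined by single pulses remains open.

---

[1] G.-B. Jo *et al.*, Phys. Rev. Lett. **108**, 045305 (2012).

[2] C. K. Thomas, T. H. Barter, T.-H. Leung, S. Daiss, and D. M. Stamper-Kurn, Phys. Rev. A **93**, 063613 (2016).

[3] M. Weinberg *et al.*, Phys. Rev. A **93**, 033625 (2016).

[4] M. N. Kosch, L. Asteria, H. P. Zahn, K. Sengstock, and C. Weitenberg, Phys. Rev. Research **4**, 043083 (2022).

[5] F. Liu *et al.*, arXiv:2507.16592.

[6] L. J. Allen, T. W. Josefsson, and H. Leeb, Acta Cryst. A **54**, 388 (1998).

[7] C. T. Koch, arXiv:0810.3811.

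[8] J. J. Donatelli and J. C. H. Spence, Phys. Rev. Lett. **125**, 065502 (2020).

[9] P. Rez, Acta Cryst. A **55**, 160 (1999).

[10] S. Wu, Y.-J. Wang, Q. Diot, and M. Prentiss, Phys. Rev. A **71**, 043602 (2005).

[11] N. Dupont *et al.*, PRX Quantum **2**, 040303 (2021).

[12] E. Dionis, B. Peaudecerf, S. Guérin, D. Guéry-Odelin, and D. Sugny, arXiv:2412.05170.

[13] V. Guillemin and A. Uribe, Math. Res. Lett. **14**, 623 (2007).

[14] Y. Colin de Verdière and V. Guillemin, arXiv:0802.1605.

[15] L. Hörmander, *The Analysis of Linear Partial Differential Operators I* (Springer, 1983), Theorem 7.7.5.

[16] L. Mandelstam and I. Tamm, J. Phys. (USSR) **9**, 249 (1945).

[17] L. Deng *et al.*, Phys. Rev. Lett. **83**, 5407 (1999).

[18] P. R. Chernoff, J. Funct. Anal. **2**, 238 (1968).

[19] B. Simon, Ann. Inst. H. Poincaré A **38**, 295 (1983).

[20] B. Helffer and J. Sjöstrand, Commun. Partial Differ. Equ. **9**, 337 (1984).

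[21] T. Kato, J. Phys. Soc. Jpn. **5**, 435 (1950).
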